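\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, booktabs, hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BPR}{BP_{\mathbb{R}}}
\newcommand{\pc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wt}{wt}

\title[The Algebraic Bredon--L\"offler Conjecture]{Real Bordism and the Asymptotic Form of the Algebraic Bredon--L\"offler Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The algebraic Bredon--L\"offler conjecture predicts that the root invariant at most triples every positive stem in the cohomology of the mod 2 Steenrod algebra. We prove that the root invariant of a class in stem $k$ and filtration $s$ lies in stem at most $3k-(k-2s)/3+O(k/\log k)$. Thus the conjectured slope 3 is correct, and the conjecture holds except possibly in a band of width $O(k/\log k)$ along the Adams vanishing line. For classes not divisible by $h_0$, the band has bounded width. The proof uses the $C_2$-equivariant Adams $E_2$-page of $\BPR$.
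\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}

In 1967, Bredon \cite{Bredon} began to study which stable maps of spheres arise as the fixed points of maps between spheres with involution. We work at the prime 2. Given a nonzero $\alpha\in\pi_k\mathbb{S}$, let $n$ be the largest integer such that $\alpha$ is in the image of the geometric fixed point map
$$\pi^{C_2}_{k+n\sigma}\mathbb{S}\longrightarrow\pi_k\mathbb{S}.$$
Bruner and Greenlees \cite{BG} showed that $k+n$ is the stem $|R(\alpha)|$ of Mahowald's root invariant of $\alpha$. Landweber \cite{Landweber} determined this number for $k=0$. It is always at least $2k$ \cite{Bredon, Jones}. The expected upper bound is a long-standing problem (see \cite{MR, BG} and \cite[Conjecture~1.29]{HLSX}).

\begin{conj}[Bredon--L\"offler, Mahowald--Ravenel]\label{conj:top}
If $k>0$, then $|R(\alpha)|\le 3k$.
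\end{conj}

There is a parallel problem on the $E_2$-page of the Adams spectral sequence. Let $\A$ be the mod 2 Steenrod algebra and write $\Ext^{s,t}=\Ext_{\A}^{s,t}(\F,\F)$. Let $L_n=H^*(\mathbb{RP}_{-n}^\infty)$ be the span of the $y^i$ with $i\ge -n$ in $\F[y^{\pm1}]$. Taking the coefficient of $y^{-1}$ induces a map
\begin{equation}\label{eq:root}
\Ext^{s,t}\longrightarrow\Ext^{s,t}_{\A}(\Sigma L_n,\F).
\end{equation}
A nonzero class $x$ of stem $|x|=t-s$ has nonzero image for large $n$ \cite{LDMA}. If $n$ is the largest integer for which its image is zero, then the \emph{algebraic root invariant} of $x$ lies in stem $|R(x)|=|x|+n$.

\begin{conj}[Algebraic Bredon--L\"offler Conjecture \cite{BG, Bruner}]\label{conj:alg}
If $x\neq0$ and $|x|>0$, then $|R(x)|\le 3|x|$.
\end{conj}

Bruner and Greenlees verified Conjecture~\ref{conj:alg} by machine in a finite range, and Bruner \cite{Bruner} proved a weakened form of it. We know of no earlier general bound with slope 3. Our main theorem is such a bound.

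\begin{thm}[Theorem~\ref{thm:main}(1)]\label{INTROthm:main}
There is a constant $C$ such that every nonzero class $x$ of stem $k\ge2$ and filtration $s$ satisfies
$$|R(x)|\le 3k-\frac{k-2s}{3}+\frac{Ck}{\log k}.$$
\end{thm}

The number $k-2s$ measures the distance from $x$ to the Adams vanishing line, and it is at least $-3$. The classes at the top of the $h_0$-towers on the $h_j$ show that the slope cannot be lowered (Proposition~\ref{prop:sharp}).

\begin{cor}\label{INTROcor}
We have
$$\limsup_{|x|\to\infty}\frac{|R(x)|}{|x|}=3.$$
Moreover, Conjecture~\ref{conj:alg} holds for every class with $k-2s\ge 3Ck/\log k$.
\end{cor}

Long $h_0$-towers are the reason that our error term depends on $k$. In their absence we obtain more.

\begin{thm}[Theorem~\ref{thm:main}(2)]\label{INTROthm:indiv}
There is a constant $C'$ with the following property. If $x$ has stem $k>0$ and filtration $s$ and is not divisible by $h_0$, then $|R(x)|\le 3k+C'$. If in addition $k-2s\ge C'$, then $|R(x)|\le 3k$.
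\end{thm}

One step of the proof also works for homotopy classes.

\begin{thm}[Corollary~\ref{cor:low} and Theorem~\ref{thm:top}]\label{INTROthm:low}
A nonzero class of stem $k>0$ and Adams filtration $s$, either in $\Ext$ or in $\pi_k\mathbb{S}$, has root invariant in stem at most $2k+2^{s-1}$. In particular, both conjectures hold when $s\le 1+\log_2k$.
\end{thm}

These results settle the asymptotic form of Conjecture~\ref{conj:alg}, but they fall short of the full conjecture: the exact inequality remains open in the band along the vanishing line. Nor do we prove Conjecture~\ref{conj:top} beyond Theorem~\ref{INTROthm:low}, since Adams differentials can raise the stem of a root invariant. \\

Our method comes from the detection theorem of Li, Shi, Wang, and Xu \cite{LSWX} for Real bordism. They send the classical dual Steenrod algebra to the $C_2$-equivariant one of Hu and Kriz \cite{HK}, and then to the quotient $\Lambda$ whose cohomology is the Adams $E_2$-page of $\BPR$. This cohomology is governed by the differentials
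\begin{equation}\label{eq:diff}
d(u_\sigma^{2^l})=a_\sigma^{2^{l+1}-1}w_l.
\end{equation}
They change the May filtration so that it records powers of $a_\sigma$, and they use $Sq^0$ to carry one calculation along an infinite family. Their purpose is to show that certain classes in integer degrees are nonzero. We apply the same three devices in the negative cone, where they bound divisibility by $a_\sigma$.

More precisely, we regard the negative cone of the $E_2$-page of $\BPR$ as the cohomology of a complex $K(0)$ of classical $\A_*$-comodules. A class $x$ has a large root invariant exactly when it is the boundary of a class $f$ of very negative weight in the hypercohomology of $K(0)$. The differentials (\ref{eq:diff}) leave gaps at the powers of 2, and these gaps force the boundary map to vanish on the part of $K(0)$ of low cohomological degree. It therefore suffices to push $f$ into that part by a controlled power of $a_\sigma$. We do this by lifting $f$ along maps
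$$K(0)\longleftarrow K(1)\longleftarrow K(F\lambda)\longleftarrow K(F^2\lambda)\longleftarrow\cdots$$
that come from a decreasing sequence of lattices in the equivariant dual Steenrod algebra. The first two lifts produce the linear terms in Theorem~\ref{INTROthm:main}. The later maps are Frobenius twists of a single map, and the relations $h_j^4=0$ make them inexpensive.

Several other ideas are borrowed. The equivariant description of the root invariant is due to Bruner and Greenlees \cite{BG}. Guillou and Isaksen \cite{GI} used the negative cone to recover $R(2^i)$. The identification of the $a_\sigma$-inverted cohomology with classical $\Ext$ appears, in motivic form, in work of Dugger and Isaksen \cite{DI}. Proposition~\ref{prop:basis} is a variant of calculations in \cite{HK, LSWX, HW}. Our use of a Steinberg module to obtain freeness over an exterior algebra follows an idea of Mitchell \cite{Mitchell}.

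\subsection{Summary of the contents}
Section~\ref{sec:background} recalls the formulas of Hu and Kriz and expresses the root invariant through a boundary map. Section~\ref{sec:cone} describes the negative cone and proves Theorem~\ref{INTROthm:low}. Section~\ref{sec:lattice} compares the lattices. Section~\ref{sec:main} proves Theorem~\ref{INTROthm:main}, Corollary~\ref{INTROcor}, and Theorem~\ref{INTROthm:indiv}.

\section{The Equivariant Dual Steenrod Algebra and the Root Invariant}\label{sec:background}

\subsection{The formulas of Hu and Kriz}
Write $a=a_\sigma$, $u=u_\sigma$, and $\M=\F[a,u]$. Let $\Gamma$ be the genuine $C_2$-equivariant dual Steenrod algebra modulo its $a$-power torsion. An element of $RO(C_2)$-degree $p+q\sigma$ is said to have \emph{degree} $p$ and \emph{weight} $p-q$:
\begin{center}
\begin{tabular}{lcccc}
\toprule
& $a$ & $u$ & $\xi_i$ & $\tau_i$\\
\midrule
degree & $0$ & $1$ & $2^i-1$ & $2^i$\\
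weight & $1$ & $2$ & $0$ & $1$\\
\bottomrule
\end{tabular}
\end{center}

\begin{thm}[{\cite[Section~6]{HK}; see also \cite[Section~2]{LSWX}}]\label{thm:HK}\hfill
\begin{enumerate}
\item The Hopf algebroid $(\M,\Gamma)$ is given by
$$\Gamma=\M[\xi_1,\xi_2,\ldots,\tau_0,\tau_1,\ldots]/(\tau_i^2=a\tau_{i+1}+\eta_R(u)\xi_{i+1}),$$
with $\eta_R(a)=a$, $\eta_R(u)=u+a\tau_0$, and
$$\psi(\xi_i)=\sum_j\xi_{i-j}^{2^j}\otimes\xi_j,\qquad \psi(\tau_i)=\tau_i\otimes1+\sum_j\xi_{i-j}^{2^j}\otimes\tau_j.$$
The monomials that are square-free in the $\tau_i$ form a basis over $\eta_R(\M)$.
\item There is a map of Hopf algebroids $\A_*=\F[\zeta_1,\zeta_2,\ldots]\to\Gamma$ with
$$a^{2^i}\xi_i=\zeta_{i-1}^2\eta_R(u)+a\zeta_i+u^{2^{i-1}}\xi_{i-1}.$$
\item For every $m$, this map induces an isomorphism $(\M[u^{-1}]/a^m)\otimes\A_*\cong\Gamma[u^{-1}]/a^m$, and $y=a/u$ satisfies $\eta_R(y)=\sum_i\zeta_iy^{2^i}$.
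\end{enumerate}
\end{thm}

Let $P=\F[\xi_1,\xi_2,\ldots]\subset\Gamma$. It is isomorphic to $\A_*$ as a graded Hopf algebra, and we identify its cohomology with $\Ext$.

We work in the bounded below derived category of bigraded $P$-comodules equipped with an action of $a$. For such a complex $X$, let $X\pc{r}$ be its part of weight $-r$, so that $a$ maps $X\pc{r}$ to $X\pc{r-1}$. We write $H^{e,\theta}$ for the cohomology of a complex in cohomological degree $e$ and degree $\theta$. We write $\HH^{s,t}(X)=\Ext_P^{s,t}(\F,X)$ for hypercohomology, and $X^{\le n}\to X\to X^{>n}$ for the cohomological truncations.

\subsection{Lattices}
\begin{df}
Let $\kappa=(\kappa_0,\kappa_1,\ldots)$ be a sequence of integers and put $n_l=2^{l+1}-1-\kappa_l$. We call $\kappa$ \emph{admissible} if $0\le\kappa_0\le1$, if $\kappa_l\le\kappa_{l+1}\le2\kappa_l+1$ for all $l$, and if some $n_l$ is nonzero. The \emph{lattice} $\Gamma(\kappa)$ is the subalgebra of $\Gamma$ generated by $\M$, $P$, and the elements $z_l=a^{\kappa_l}\tau_l$.
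\end{df}

Note that $n_{l+1}\ge2n_l\ge0$, so $n_l\to\infty$. The formulas
\begin{gather*}
\eta_R(u)=u+a^{1-\kappa_0}z_0,\qquad z_l^2=a^{2\kappa_l+1-\kappa_{l+1}}z_{l+1}+a^{2\kappa_l}\eta_R(u)\xi_{l+1},\\
\psi(z_l)=z_l\otimes1+\sum_{j\le l}a^{\kappa_l-\kappa_j}\xi_{l-j}^{2^j}\otimes z_j
\end{gather*}
show that $\Gamma(\kappa)$ is closed under the structure maps of the cobar complex. They also show that it is free over $\eta_R(\M)$ on the monomials in the $\xi_i$ and $z_l$ that are square-free in the $z_l$.

If $\kappa$ is admissible, so is
$$F\kappa=(1,\,2\kappa_0+1,\,2\kappa_1+1,\ldots),$$
and squaring maps $\Gamma(\kappa)$ into $\Gamma(F\kappa)$. We need only the constant sequences $0$ and $1=F0$, and the sequences $F^j\lambda$, where
$$\lambda=(0,0,1,3,7,\ldots),\qquad \lambda_l=2^{l-1}-1\text{ for }l\ge1.$$
Observe that $F\lambda-\lambda=(1,1,0,0,\ldots)$.

The relations give $\tau_0^{2^m}\equiv a^{2^m-1}\tau_m$ modulo $P\cdot\eta_R(\M)$. Hence $u^{2^m}$ is invariant in $\Gamma(\kappa)$ modulo $a^{\min(2^m,n_m)}$. We therefore have a short exact sequence of left $\Gamma(\kappa)$-comodules
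\begin{equation}\label{eq:ses}
0\to\M/a^\infty\to\T\to\N\to0,\qquad \T=\M[u^{-1}]/a^\infty.
\end{equation}
The \emph{negative cone} $\N$ has basis $a^{-i}u^{-N}$ with $i,N\ge1$.

For a $\Gamma(\kappa)$-comodule $U$, let $C(\kappa;U)$ be the two-sided cobar complex
$$C^q(\kappa;U)=P\otimes\Gamma(\kappa)^{\otimes_\M q}\otimes_\M U,$$
formed with the right comodule $P\cdot\eta_R(\M)\subset\Gamma(\kappa)$. It is a complex of extended left $P$-comodules, so its hypercohomology is $\Ext_{\Gamma(\kappa)}(\M,U)$. We put
$$K(\kappa)=C(\kappa;\N).$$
Each term of $K(\kappa)$ is finite-dimensional in each bidegree. Indeed, twice the degree minus the weight equals $1$ on $a^{-1}$, $2(2^i-1)$ on $\xi_i$, $n_l$ on $z_l$, and $0$ on $u$. This leaves finitely many choices apart from the exponent of $u$, which is then fixed by the degree. The same finiteness is clear for $C(\kappa;\M[a^{-1}])$.

\begin{lem}\label{lem:koszul}
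For $U=\N$ or $U=\M[a^{-1}]$, the cohomology of $C(\kappa;U)$ is that of the Koszul complex $U[w_0,w_1,\ldots]$, where $w_l=[z_l]$ and
$$d(u^n)=\sum_l\binom{n}{2^l}a^{n_l}u^{n-2^l}w_l.$$
In particular, $\F[a^{\pm1}]\to C(\kappa;\M[a^{-1}])$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $\Lambda(\kappa)=\Gamma(\kappa)/(\xi_1,\xi_2,\ldots)$. Filter by the total degree in the $\xi_i$. The associated graded cosimplicial object is the tensor product of the cobar resolution $P^{\otimes\bullet+1}$ of $\F$ with the cobar complex of $U$ over $\Lambda(\kappa)$. So setting the $\xi_i$ equal to zero is a quasi-isomorphism.

The $z_l$ are primitive in $\Lambda(\kappa)$. The resulting complex is therefore the cobar complex of $U$ over the exterior coalgebra $E(z_0,z_1,\ldots)$. Its cohomology is computed by the Koszul differential $\sum w_lQ_l$, where $Q_l$ is the coefficient of $z_l$ in the coaction. The formula for $d$ follows from $(a\tau_0)^{2^l}=a^{n_l}z_l$ in $\Lambda(\kappa)$. For $U=\M[a^{-1}]$, binary expansion of $n$ identifies this complex with the Koszul complex of the regular sequence $(a^{n_l}w_l)$ in $\F[a^{\pm1},w_0,w_1,\ldots]$.
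\end{proof}

\subsection{The root invariant as a boundary}
Let $r\ge1$. The complex $C(0;\M)$ vanishes in negative weights, so $C(0;\M/a^\infty)\pc{r}\simeq\F$ by Lemma~\ref{lem:koszul}. The sequence (\ref{eq:ses}) thus gives boundary maps
$$\partial\colon K(0)\pc{r}\longrightarrow\F[1]\qquad(r\ge1),$$
and these are compatible with multiplication by $a$.

\begin{prop}\label{prop:translate}
Let $x\in\Ext^{s,t}$ be nonzero, let $k=t-s$, and let $r\ge1$. Then $|R(x)|\ge2k+s+r$ if and only if $x=\partial f$ for some $f\in\HH^{s-1,t}(K(0)\pc{r})$.
\end{prop}

\begin{proof}
Put $n=t+r$. The inequality says that $x$ is in the kernel of (\ref{eq:root}).

By Theorem~\ref{thm:HK}(3), the cobar complexes of $\T$ over $\Gamma$ and over $\A_*$ agree. The summand of $\T$ in $RO(C_2)$-degrees $*+n\sigma$ is $a^{-n}\F[y^{\pm1}]/y^n\F[y]$. The form $dy$ is invariant, so the residue pairing identifies this summand with the dual of $\Sigma L_n$. The element $a^{-n}$ corresponds to the coefficient of $y^{-1}$. Let $x(\zeta)$ and $x(\xi)$ be the images of $x$ in $\Ext_\Gamma(\M,\M)$ under $\A_*\to\Gamma$ and $P\to\Gamma$. Then (\ref{eq:root}) sends $x$ to $a^{-n}x(\zeta)\in\Ext_\Gamma(\M,\T)$.

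By Lemma~\ref{lem:koszul}, the inclusion $P[a^{\pm1}]\to\Gamma[a^{-1}]$ is an isomorphism on cohomology. Setting $u$ and all $\tau_i$ equal to zero is a retraction of Hopf algebroids, and it sends $\zeta_i$ to $a^{2^i-1}\xi_i$. Hence $x(\zeta)=a^tx(\xi)$ in $\Ext_\Gamma(\M,\M[a^{-1}])$. The image of $x$ under (\ref{eq:root}) is therefore $a^{-r}x(\xi)$. The claim follows from the long exact sequence of (\ref{eq:ses}).
\end{proof}

\section{The Negative Cone of $\BPR$}\label{sec:cone}

\subsection{The cohomology of $K(\kappa)$}
For a finite multiset $I$ of indices, let $w_I=\prod_{l\in I}w_l$. We say that $a^{-i}u^{-N}w_I$ is \emph{critical of scale $m$} if $N$ is an odd multiple of $2^m$, every entry of $I$ is at least $m$, and $1\le i\le n_m$.

\begin{prop}\label{prop:basis}
The $\F[a]$-module $H^*K(\kappa)$ has an exhaustive increasing filtration, indexed by $m\ge0$, whose $m$th quotient is a subquotient of the span of the critical monomials of scale $m$.
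\end{prop}

\begin{proof}
Write $N=1+\sum_{l\in S}2^l$ and denote $u^{-N}$ by the exterior monomial $\prod_{l\in S}\epsilon_l$. The coefficient $\binom{-N}{2^l}$ is odd exactly when $l\notin S$. So the Koszul complex of Lemma~\ref{lem:koszul} is the case $m=0$ of
$$T_m=(\F[a]/a^\infty)\otimes E(\epsilon_l:l\ge m)\otimes\F[w_l:l\ge m],$$
whose differential is multiplication by $\sum_{l\ge m}a^{n_l}w_l\epsilon_l$.

Taking the coefficient of $\epsilon_m$ and setting $w_m=0$ is a surjective chain map $T_m\to T_{m+1}$. Its kernel is the total complex of the surjection
$$a^{n_m}w_m\epsilon_m\colon T_{m+1}[w_m]\longrightarrow w_m\epsilon_mT_{m+1}[w_m].$$
This total complex is quasi-isomorphic to the kernel of $a^{n_m}$ on $T_{m+1}[w_m]$. After restoring the factor $\epsilon_0\cdots\epsilon_{m-1}$, the latter is the span of the critical monomials of scale $m$. Finally, the kernels of the maps $T_0\to T_{m+1}$ exhaust $T_0$.
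\end{proof}

\begin{cor}\label{cor:estimates}\hfill
\begin{enumerate}
\item $H^{e,*}(K(0)\pc{r})=0$ if $r+e$ is a power of $2$.
\item If $e\ge1$, then $a^c$ annihilates $H^{e,\theta}(K(1)\pc{r})$ for every $c\geq 0$ with $c\ge4(2\theta+r)/e$.
\item If $H^{e,\theta}(K(F^j\lambda)\pc{r})\ne0$, then $2^je\le2\theta+r$.
\end{enumerate}
\end{cor}

\begin{proof}
Consider a critical monomial of scale $m$, cohomological degree $e=|I|$, degree $\theta$, and weight $-r$. Put $g=\sum_{l\in I}2^l$. Then
$$\theta=g-N,\qquad r=i+2N-\sum_{l\in I}(1+\kappa_l).$$
For $\kappa=0$, the number $r+e=i+2N$ exceeds $2^{m+1}$ and is not divisible by $2^{m+1}$. This proves (1).

Now let $\kappa$ be $F^j0$ or $F^j\lambda$. Then $n_l=0$ for $l<j$, and $1+\kappa_l\le2^l$ for $l\ge j$. Hence $m\ge j$ and $2N\le r+g$, so that
$$2^je\le2^me\le g\le2\theta+r.$$
This proves (3). It also proves (2), because the $m$th stage of the filtration is annihilated by $a^{n_0+\cdots+n_m}$ and $n_0+\cdots+n_m<2^{m+2}$.
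\end{proof}

\subsection{Classes of low filtration}
\begin{prop}\label{prop:halving}
If $e\ge0$ and $r\ge2^e-e$, then the restriction of $\partial$ to $K(0)\pc{r}^{\le e}$ is zero in the derived category.
\end{prop}

\begin{proof}
The numbers $r_e=2^e-e$ are positive and nondecreasing. The map in question factors through $K(0)\pc{r_e}^{\le e}$. By Corollary~\ref{cor:estimates}(1), this complex equals $K(0)\pc{r_e}^{\le e-1}$. It is zero when $e=0$, and for $e>0$ we conclude by induction.
\end{proof}

\begin{cor}\label{cor:low}
A nonzero $x\in\Ext^{s,s+k}$ with $s\ge1$ satisfies $|R(x)|\le2k+2^{s-1}$.
\end{cor}

\begin{proof}
Every class in $\HH^{s-1,*}(X)$ comes from $X^{\le s-1}$. Apply Propositions~\ref{prop:translate} and~\ref{prop:halving} with $r=2^{s-1}-s+1$.
\end{proof}

The same gaps occur in homotopy. The next theorem is not used later.

\begin{thm}\label{thm:top}
If $\alpha\in\pi_k\mathbb{S}$ has Adams filtration exactly $s\ge1$, then $|R(\alpha)|\le2k+2^{s-1}$.
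\end{thm}

\begin{proof}
We use three results of Hu and Kriz \cite{HK}. The geometric fixed point spectrum of $\BPR$ is $H\F$. The $\BPR$-module $\BPR\wedge\BPR$ is free on the unit and further classes in degrees that are multiples of $1+\sigma$. Finally \cite[Theorem~4.11]{HK}, $\pi_\bigstar^{C_2}\BPR$ is spanned by the powers of $a$ and by classes $\bar v_Iu^{2^{m+1}l}a^i$, where $m=\min I$, $l\in\mathbb{Z}$, and $0\le i\le2^{m+1}-2$. Here $\bar v_0=2$, and every $\bar v_i$ has weight zero.

If such a class has weight $-r<0$, then $r-1=-2^{m+2}l-i-1$ exceeds $2^{m+1}$ and is not divisible by $2^{m+1}$. Thus $\pi_\bigstar^{C_2}\BPR$ vanishes in weight $-r$ whenever $r-1$ is zero or a power of 2.

Let $G$ be the fiber of $\mathbb{S}\to\BPR$. It follows that a class in $\pi^{C_2}_{k+n\sigma}G^{\wedge j}$ lifts to $G^{\wedge j+1}$ whenever $r=n-k-j$ has this form. Both lifting and multiplication by $a$ lower $r$ by one. Suppose that $\alpha$ comes from $\pi^{C_2}_{k+n\sigma}\mathbb{S}$ with $n-k>2^{s-1}$. We can then lift at each of the $s+1$ values
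$$r=2^{s-1}+1,\ 2^{s-2}+1,\ \ldots,\ 2^0+1,\ 1.$$
Taking geometric fixed points shows that $\alpha$ has Adams filtration at least $s+1$, a contradiction.
\end{proof}

\subsection{The Frobenius map}
For a $P$-comodule $B$, let $F^*B$ be its double: degrees are doubled, and the coaction is composed with the squaring map of $P$. For a comodule with an action of $a$, we also double the weights, let the old operator act as $a^2$, and extend scalars from $\F[a^2]$ to $\F[a]$. This is an exact functor.

\begin{prop}\label{prop:frob}
Squaring cochains gives a quasi-isomorphism $F^*K(\kappa)\to K(F\kappa)$. It is compatible with the maps $K(\mu)\to K(\kappa)$ for $\mu\ge\kappa$.
\end{prop}

\begin{proof}
On $\N$, squaring means $a^{-i}u^{-N}\mapsto a^{-2i}u^{-2N}$. Squaring commutes with the cofaces and with inclusions of lattices. Modulo the $\xi_i$, it sends the generator $z_l$ of $\Gamma(\kappa)$ to the generator $z_{l+1}$ of $\Gamma(F\kappa)$. On Koszul complexes, our map is therefore the inclusion of the monomials with $N$ even and no factor $w_0$. In the notation of Proposition~\ref{prop:basis} for $F\kappa$, this subcomplex of $T_0$ maps isomorphically to $T_1$. The map $T_0\to T_1$ is a quasi-isomorphism because $n_0=0$ for $F\kappa$.
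\end{proof}

\section{Change of Lattice}\label{sec:lattice}

\subsection{A May filtration}
We will need coefficients. Let $\mathcal{H}=\F[\xi_1,\tau_0,\tau_1]$ be the polynomial Hopf algebra with the bigrading and coproduct of Section~\ref{sec:background}. Let $V$ be a finite-dimensional bigraded $\mathcal{H}$-comodule in nonnegative weights. Unless $V=\F$, we consider only sequences with $\kappa_0=\kappa_1$. The elements $a^{\kappa_0\wt(v)}v$, for $v$ in a homogeneous basis of $V$, span a $\Gamma(\kappa)$-comodule $V(\kappa)\subset\M\otimes V$. In this basis, its coaction is that of $V$ with $\tau_0,\tau_1$ replaced by $z_0,z_1$. Put
$$K(\kappa;V)=C(\kappa;\N\otimes_\M V(\kappa)).$$

Suppose that $\mu\ge\kappa$. A basis monomial of $K(\mu;V)$ has a coefficient $a^{-i}u^{-N}$, a basis vector $v$, and a multiset $I$ that lists the $z_l$ occurring in all of its tensor factors. Define its \emph{May filtration} to be
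$$\nu=\sum_{l\in I}(\mu_l-\kappa_l)+(\mu_0-\kappa_0)\wt(v).$$
The map $K(\mu;V)\to K(\kappa;V)$ sends this monomial to $a^\nu$ times the corresponding monomial. So the map is surjective, and its kernel $Z(\mu,\kappa;V)$ is spanned by the monomials with $1\le i\le\nu$. We omit $V$ from the notation when $V=\F$.

\begin{lem}\label{lem:may}
Let $c\ge0$. As a trigraded vector space, the cohomology of $Z(\mu,\kappa;V)/\ker(a^c)$ is a subquotient of the part of
$$\N\otimes\Ext_{E(z_0,z_1)}(\F,V)\otimes\F[w_2,w_3,\ldots]$$
on which $c<i\le\nu$. Here $E(z_0,z_1)=\mathcal{H}/(\xi_1,\tau_0^2,\tau_1^2)$.
\end{lem}

\begin{proof}
The complex has a basis consisting of the monomials with $c<i\le\nu$. This condition does not involve the $\xi_i$. As in Lemma~\ref{lem:koszul}, we may therefore set the $\xi_i$ equal to zero.

Next filter by $N$, which makes the coaction on $\N$ trivial. Then filter by $|I|+\wt(v)$. The differential does not increase this number, and it lowers it precisely on the terms in which a square $z_l^2$ has been rewritten. What remains is the differential of the cobar complex of $V$ over $E(z_0,z_1,\ldots)$, tensored with $\N$. This differential preserves both $i$ and $\nu$. Our associated graded complex is thus the direct summand on which $c<i\le\nu$. All the filtrations are finite in each tridegree.
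\end{proof}

\subsection{The first two comparisons}
\begin{prop}\label{prop:first}
If $f\in\HH^{s-1,t}(K(0))$, then $a^sf$ lifts to $\HH^{s-1,t}(K(1))$.
\end{prop}

\begin{proof}
The obstruction to lifting $f$ lies in $\HH^{s,t}(Z(1,0))$. In this case $\nu=|I|$. By Lemma~\ref{lem:may}, the complex $Z(1,0)/\ker(a^s)$ has cohomology only in cohomological degrees greater than $s$, so its $\HH^{s,t}$ vanishes. Multiplication by $a^s$ factors through this complex.
\end{proof}

\begin{prop}\label{prop:second}
Let $Y=Z(F\lambda,1)$. For even integers $r$ and $c\ge2$, the map $a^c\colon Y\pc{r}\to Y\pc{r-c}$ factors in the derived category through a complex whose cohomology is concentrated in bidegrees $(e,\theta)$ with
$$\theta-3e\ge2c-r/2.$$
\end{prop}

\begin{proof}
By Proposition~\ref{prop:frob}, $Y\simeq F^*Z(\lambda,0)$. So it suffices to show, for all $r$ and all $c\ge1$, that $a^c$ on $Z(\lambda,0)\pc{r}$ factors through a complex with cohomology in the region $2\theta-3e\ge4c-r$.

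Let $J\subset\mathcal{H}$ be the span of $1$ and $\tau_0$. The inclusion $\M\to\M\otimes J$, followed by the comodule map
$$\M\otimes J\to\M,\qquad 1\mapsto a,\quad\tau_0\mapsto u,$$
is multiplication by $a$. Hence $a^c$ factors through the weight $-r$ part of $Z(\lambda,0;J)/\ker(a^{c-1})$.

We have $\Ext_{E(z_0,z_1)}(\F,J)=\F[w_1]$. By Lemma~\ref{lem:may}, we need only consider monomials $a^{-i}u^{-N}w_I$ with $0\notin I$ and $c\le i\le\nu=\sum_{l\in I}\lambda_l$. For $l\ge1$, the class $w_l$ has degree $2(\lambda_l+1)$ and weight $\lambda_l+1$. Therefore
$$\theta=2\nu+2e-N,\qquad -r=\nu+e-2N-i.$$
Eliminating $N$ gives $2\theta-3e=3\nu+i-r\ge4c-r$.
\end{proof}

\subsection{The remaining comparisons}
Let $Z=Z(F\lambda,\lambda)$, and let $B\subset P$ be the span of $1$ and $\xi_1$.

\begin{lem}\label{lem:steinberg}
Some power $a^c$ acts as zero on $Z\otimes B$ in the derived category.
\end{lem}

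\begin{proof}
Let $V\subset\mathcal{H}$ be the span of $1,\tau_0,\tau_1$. Let $\mathrm{St}$ be the eight-dimensional comodule of traceless endomorphisms of $V$. Its weights are $-1,0,1$, and we shift them to $0,1,2$.

Let $Q_0,Q_1$ be dual to $\tau_0,\tau_1$. They act on $\mathrm{St}$ by commutators, so their product sends $\varphi$ to $Q_0\varphi Q_1+Q_1\varphi Q_0$. Let $\varphi_i$ send $1$ to $\tau_i$ and annihilate $\tau_0$ and $\tau_1$. The product sends $\varphi_0$ and $\varphi_1$ to the linearly independent endomorphisms $Q_1$ and $Q_0$. It follows that $\mathrm{St}$ is free of rank two over $E(Q_0,Q_1)$, with socle in weight zero.

For the pair $(F\lambda,\lambda)$, the May filtration is $\wt(v)$ plus the number of entries $0$ and $1$ in $I$. So $\nu=0$ on all of $\Ext_{E(z_0,z_1)}(\F,\mathrm{St})\otimes\F[w_2,w_3,\ldots]$. By Lemma~\ref{lem:may}, the complex $Z(F\lambda,\lambda;\mathrm{St})$ is acyclic.

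Over $\M[a^{-1}]$, the elements
$$b_0=\tau_0+u/a,\qquad b_1=\tau_1+u^2/a^3$$
of $\M[a^{-1}]\otimes V$ satisfy $\psi(b_0)=1\otimes b_0$ and $\psi(b_1)=1\otimes b_1+\xi_1\otimes b_0$. This can be checked in $\Gamma[a^{-1}]$, where $b_0=\eta_R(u)/a$ and $b_1=\eta_R(u)^2/a^3+\xi_1b_0$. Up to shifts of grading, $V$ thus becomes $\F\oplus B$ after tensoring with $\M[a^{-1}]$. Hence $B=\operatorname{Hom}(\F,B)$ becomes a direct summand of $\mathrm{St}$.

Clearing denominators, we obtain comodule maps
$$\M\otimes B\to\mathrm{St}(F\lambda)\subset\mathrm{St}(\lambda)\to\M\otimes B$$
whose composite is some $a^c$. Multiplication by $a^c$ on $Z(F\lambda,\lambda;B)$ therefore factors through the acyclic complex $Z(F\lambda,\lambda;\mathrm{St})$. Since $B$ is a $P$-comodule, the shearing isomorphism of cobar complexes identifies $Z(F\lambda,\lambda;B)$ with $Z\otimes B$.
\end{proof}

\begin{prop}\label{prop:third}
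There is a positive integer $c_0$ such that, for every $j\ge1$, multiplication by $a^{2^jc_0}$ on $K(F\lambda)$ factors through $K(F^j\lambda)$ in the derived category.
\end{prop}

\begin{proof}
Let $i\ge1$. By Proposition~\ref{prop:frob}, the fiber of $K(F^{i+1}\lambda)\to K(F^i\lambda)$ is $Z_i=(F^*)^iZ$. By Lemma~\ref{lem:steinberg}, $a^{2^ic}$ acts as zero on $Z_i\otimes(F^*)^iB$.

The comodule $(F^*)^iB$ is the cone of $h_i$. Since $i\ge1$, we have $h_i^4=h_{i-1}^2h_{i+1}h_i=0$. So $\F$ is a retract of the cone of $h_i^4$, which is an iterated extension of four shifts of $(F^*)^iB$. It follows that $a^{4\cdot2^ic}$ acts as zero on $Z_i$. On $K(F^i\lambda)$, the same power of $a$ therefore factors through $K(F^{i+1}\lambda)$. Compose these factorizations for $1\le i<j$ and take $c_0=4c$.
\end{proof}

\section{Bounds for the Root Invariant}\label{sec:main}

\subsection{The vanishing line}
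\begin{thm}[Adams \cite{Adams}]\label{thm:adams}
The group $\Ext^{s,t}$ vanishes for $s<t<3s-3$. If an $\A$-module $L$ is free over $E(Sq^1)$ and is zero below degree $l$, then $\Ext^{s,t}_\A(L,\F)=0$ for $t<l+3s-3$.
\end{thm}

Let $\HH_E$ denote hypercohomology over the quotient $E=\F[\xi_1]/(\xi_1^2)$ of $P$. Let $M_b$ be the cone of $h_0^{b+1}$, with its canonical map $\F\to M_b$.

\begin{lem}\label{lem:vanish}
Let $X$ be a bounded below complex of graded $P$-comodules whose cohomology is concentrated in bidegrees with $\theta-3e>h$.
\begin{enumerate}
\item If $h\ge t-3s+3$, then $\HH^{s,t}(X)\to\HH^{s,t}_E(X)$ is injective.
\item If $h\ge t-3s+3+2b$, then $\HH^{s,t}(X\otimes M_b)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Every graded comodule is a union of finite extensions of trivial ones. So if $G$ is a bounded complex and $\HH^{s,t}(X\otimes G)\neq0$, there is a pair $(e,\theta)$ with $H^{e,\theta}X\ne0$ and $\HH^{s-e,t-\theta}(G)\ne0$.

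For (1), let $G$ be the fiber of $\F\to P\,\square_E\,\F$. Its hypercohomology is the part of $\Ext$ in positive stems, which vanishes in bidegrees $(s',t')$ with $t'-3s'<-3$. Hence $\HH^{s,t}(X\otimes G)=0$.

For (2), the complex $M_b$ is an iterated extension of copies of $B$ shifted by $(i,i)$, for $0\le i\le b$. Its hypercohomology vanishes when $t'-3s'<-3-2b$.
\end{proof}

\subsection{The upper bound}
\begin{thm}\label{thm:main}
There is a constant $C$ with the following property. Let $x\in\Ext^{s,t}$ be nonzero, with $k=t-s>0$, and put $\delta=k-2s$.
\begin{enumerate}
\item We have
$$|R(x)|\le2k+2s+\frac23\delta+\frac{Ct}{\log t}.$$
\item If $x$ is not divisible by $h_0^{b+1}$ and $d=\delta+2b$, then
$$|R(x)|\le2k+2s+\frac23d+\frac{C(d+6)}{\log(d+6)}.$$
\end{enumerate}
\end{thm}

\begin{proof}
We treat the two cases together. Put
$$(M,\Delta,D)=(\F,\delta,t)\ \text{ in case (1)},\qquad (M,\Delta,D)=(M_b,d,d+6)\ \text{ in case (2)}.$$
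In both cases $x$ has nonzero image in $\HH^{s,t}(M)$, and $-3\le\Delta\le D$ with $D\ge2$. Abbreviate $\HH^{s-1,t}(X\otimes M)$ to $\HH(X)$.

Let $r$ be the largest even integer not exceeding $|R(x)|-2k-2s$. We must show that $3r\le2\Delta+O(D/\log D)$, and we may assume that $r>0$. By Propositions~\ref{prop:translate} and~\ref{prop:first}, there is a class
$$g\in\HH(K(1)\pc{r})$$
whose image under $K(1)\pc{r}\to K(0)\pc{r}\xrightarrow{\partial}\F[1]$ is the image of $x$, and so is nonzero.

Fix an integer $n\ge1$ and choose exponents as follows.
\begin{itemize}
\item In case (1), $c_1$ is the least even integer that is at least $4(2D+r)/n$. In case (2), $c_1=0$.
\item $c_2$ is the least even integer with $2c_2-r/2>\Delta+3$. It is positive.
\item $c_3=2^jc_0$, where $j$ is least with $2^j>6+(2D+r)/n$.
\end{itemize}
We claim that
\begin{equation}\label{eq:claim}
r<c_1+c_2+c_3+2^{n+1}.
\end{equation}
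Suppose not. Every weight that occurs below is then between $-r$ and $-2^{n+1}$, and we omit it from the notation. Recall the triangle
$$K(F\lambda)\longrightarrow K(1)\longrightarrow Y[1].$$

\medskip\noindent\textbf{Step 1: the image of $a^{c_1+c_2}g$ in $\HH(Y[1]^{>n})$ is zero.}
By Proposition~\ref{prop:second}, multiplication by $a^{c_2}$ on $Y\pc{r-c_1}$ factors through a complex $W$ with cohomology in the region $\theta-3e>\Delta+3$. It suffices to show that $a^{c_1}g$ maps to zero in
$$\HH(W[1]^{>n})=\HH^{s,t}(W^{>n+1}\otimes M).$$
In case (2), this group vanishes by Lemma~\ref{lem:vanish}(2).

In case (1), the group injects into $\HH_E^{s,t}(W^{>n+1})$ by Lemma~\ref{lem:vanish}(1). So it suffices to show that $a^{c_1}g$ maps to zero in $\HH_E^{s-1,t}(K(1)^{>n})$. By Proposition~\ref{prop:frob}, $K(1)^{>n}\simeq F^*(K(0)^{>n})$, and $E$ coacts trivially on the latter complex. Hence
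$$\HH_E^{*,*}(K(1)^{>n})\cong\F[h_0]\otimes\bigoplus_{e>n}H^{e,*}K(1)$$
as $\F[a]$-modules. Only the groups $H^{e,\theta}$ with $\theta\le t$ contribute to degree $t$. In weight $-r$, these groups are annihilated by $a^{c_1}$, by Corollary~\ref{cor:estimates}(2).

\medskip\noindent\textbf{Step 2: the image of $a^{c_1+c_2}g$ in $\HH(K(1)^{>n+1})$ lifts to $\HH(K(F\lambda)^{>n+1})$.}
By Step 1, the class $a^{c_1+c_2}g$ lifts to the fiber $X$ of $K(1)\to Y[1]^{>n}$. There is a triangle
$$K(F\lambda)\longrightarrow X\longrightarrow Y[1]^{\le n}.$$
So $K(F\lambda)^{>n+1}\to X^{>n+1}$ is an equivalence over $K(1)^{>n+1}$.

\medskip\noindent\textbf{Step 3: this lift is annihilated by $a^{c_3}$.}
By Proposition~\ref{prop:third}, multiplication by $a^{c_3}$ factors through $\HH(K(F^j\lambda)^{>n+1})$. By Corollary~\ref{cor:estimates}(3), the cohomology of $K(F^j\lambda)^{>n+1}$ in the relevant weight satisfies
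$$2(\theta-3e)\ge e(2^j-6)-r>2D.$$
In case (1) this gives $\theta>t$, so $\HH(K(F^j\lambda)^{>n+1})=0$. In case (2), the same group vanishes by Lemma~\ref{lem:vanish}(2), because $D=t-3(s-1)+3+2b$.

\medskip
It follows that $a^{c_1+c_2+c_3}g$ comes from $\HH(K(1)^{\le n+1})$. Its weight is at most $-2^{n+1}$, so its image under $\partial$ is zero by Proposition~\ref{prop:halving}. But multiplication by $a$ does not change the image under $\partial$. This contradiction proves (\ref{eq:claim}).

We have $c_2\le\Delta/2+r/4+4$ and $c_1+c_3=O(1+(D+r)/n)$. Thus (\ref{eq:claim}) gives
$$3r\le2\Delta+C_1\left(\frac{D+r}{n}+2^n\right)$$
for every $n\ge1$, with an absolute constant $C_1\ge1$. Take $n=\lceil C_1+\frac12\log_2D\rceil$. Then $C_1/n\le1$ and $2^n=O(\sqrt D)$, so $r=O(D)$. Substituting this back into the inequality gives $3r\le2\Delta+O(D/\log D)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{INTROthm:main} and~\ref{INTROthm:indiv}]
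We have $2k+2s+\frac23\delta=3k-\frac13\delta$, and $k<t\le3k$ by Theorem~\ref{thm:adams}. So Theorem~\ref{thm:main}(1) gives Theorem~\ref{INTROthm:main}. For $b=0$, Theorem~\ref{thm:main}(2) gives
$$|R(x)|-3k\le-\frac{\delta}{3}+\frac{C(\delta+6)}{\log(\delta+6)}.$$
The right-hand side is bounded above for $\delta\ge-3$, and it is negative for large $\delta$.
\end{proof}

\subsection{Sharpness of the slope}
The following lower bound combines standard facts. We include a proof for completeness.

\begin{prop}\label{prop:sharp}
Let $j\ge4$ and $b=2^{j-1}-1$. The class $x=h_0^bh_j$ is nonzero, and $|R(x)|\ge3|x|-3$.
\end{prop}

\begin{proof}
Let $P'\subset P$ be the Hopf subalgebra of squares. Its Cartan--Eilenberg spectral sequence has $E_2$-page $\Ext_{P'}(\F,\F[q_0,q_1,\ldots])$, and $x$ is represented by the 1-cocycle $[\xi_1^{2^j}]q_0^b$. After inverting $q_0$, the coefficients become an extended comodule with primitives $\F[q_0^{\pm1}]$. The only homogeneous cochain that then bounds this cocycle is $q_0^b(q_1/q_0)^{2^{j-1}}$, which is not a polynomial. So the class is nonzero on the $E_2$-page. No later differential can hit $\Ext^1_{P'}$, and therefore $x\ne0$.

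The module $\Sigma L_{2b-3}$ is free over $E(Sq^1)$ and starts in degree $4-2b$. By Theorem~\ref{thm:adams}, $h_0^b$ is in the kernel of (\ref{eq:root}) for $n=2b-3$. By Proposition~\ref{prop:translate}, it is in the image of $\partial$ from weight $-(b-3)$. This image is an ideal of $\Ext$, so it contains $x$. Since $|x|=2b+1$, we conclude that
\[
|R(x)|\ge2|x|+(b+1)+(b-3)=3|x|-3.\qedhere
\]
\end{proof}

Corollary~\ref{INTROcor} follows from Theorem~\ref{INTROthm:main}, Proposition~\ref{prop:sharp}, and the inequality $k-2s\ge-3$.

\end{document}
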